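\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{proc}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\vh}{\widehat{v}}
\newcommand{\eb}{\overline{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\tc}{\tau^{\circ}}
\newcommand{\loss}[1]{l(s,#1)}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\KL}{KL}
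\DeclareMathOperator{\Poi}{Poi}

\title{Distribution-free optimality of $V$-fold penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arlot (2008) proved that $V$-fold penalization selects among regressograms with an oracle inequality whose leading constant tends to one. His theorem needs a fixed $V$, polynomially many models, and lower bounds on the noise level, on the bias and on the probabilities of the cells. We remove all these conditions. For any distribution with a bounded response, any $M$ partitions and any $2\le V\le n$, the procedure satisfies an oracle inequality with leading constant $1+\eps+L/(V+\ln(1/\eps))$ and a remainder of order $\ln(M)/(\eps n)$. A version for unbounded responses follows.

The last term of the leading constant cannot be improved in general, but it disappears once the penalty is calibrated cell by cell. The calibrated penalty also competes with regressograms that have empty cells, at the price of one logarithmic factor in the remainder. We prove matching lower bounds: up to numerical constants, no selection rule improves on either remainder, and in particular the logarithmic factor is necessary.
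\end{abstract}

\section{Introduction}

A model selection criterion is efficient when the estimator it picks predicts almost as well as the best candidate, called the oracle. For bounded $V$, $V$-fold cross-validation falls short of this, because it evaluates estimators trained on a fraction $1-1/V$ of the data. Burman \cite{Bur89} proposed a correction of this bias. Arlot \cite{Arl08} recast it as a penalty, and proved that the resulting procedure, \emph{$V$-fold penalization}, is asymptotically optimal for choosing among histogram models in heteroscedastic regression.

That result, Thm.~2 of \cite{Arl08}, has many assumptions. The response is bounded \textbf{(Ab)} and the noise level is bounded from below \textbf{(An)}. The bias lies between two powers of the dimension \textbf{(Ap)}. Every cell of a model of dimension $D$ has probability at least $c/D$ \textbf{(Ar)}. There are polynomially many models \textbf{(P1)}, one of which has dimension of order $\sqrt n$ \textbf{(P2)}. Finally, the folds are stratified, and $V$ is fixed or at most $\ln n$. This excludes, for instance, bins of equal width when the design density tends to zero somewhere, and any regression function that belongs to one of the models.

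Later work extended the theorem in other directions, under conditions of the same kind. Arlot \cite{Arl09} treated exchangeable resampling weights, including the leave-one-out, and some unbounded or vanishing noises. Navarro and Saumard \cite{NS17} replaced histograms by strongly localized bases, for fixed $V$; histograms enter their framework through \textbf{(Ar)}. Arlot and Lerasle \cite{AL16} allowed $V$ to range up to $n$, but in least-squares density estimation, where the estimators are linear in the empirical measure. The distribution-free results we know of have weaker conclusions. Those of van der Vaart, Dudoit and van der Laan \cite{VDL06} concern estimators trained on part of the data, with a remainder governed by the size of the validation set. For the leave-one-out and regressograms, Walk \cite{Wal02} and Gy\"orfi \emph{et al.}\ \cite[Chap.~8]{GKKW02} obtain remainders that are either of order $\sqrt{\ln(M)/n}$ or polynomial in the number $M$ of models.

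\medskip

Our aim is to determine what $V$-fold penalization achieves on histograms when nothing is assumed, and what the best selection rule could achieve. Sect.~\ref{sec.pen} recalls the procedure and computes the expectation of the penalty. This suggests a variant in which the constant in front of the penalty depends on the cell.

Sect.~\ref{sec.oracle} contains the oracle inequalities. Thm.~\ref{thm.vf} is about the original penalty. It keeps only \textbf{(Ab)}, and holds for every $V\in\{2,\dots,n\}$, with stratified or ordinary folds. It gives asymptotic optimality as soon as the oracle loss is much larger than $\ln(M)/n$. Thm.~\ref{thm.cal} gives the calibrated penalty the leading constant $1+\eps$, even against regressograms with empty cells. Cor.~\ref{cor.unb} removes \textbf{(Ab)}.

Sect.~\ref{sec.lower} shows that these results are sharp. No selection rule improves on Thm.~\ref{thm.cal}, in its joint dependence on $n$, $M$, $\eps$ and the confidence level (Thm.~\ref{thm.low}). The original penalty does not satisfy Thm.~\ref{thm.cal} (Prop.~\ref{pro.sharp}). We end with a discussion (Sect.~\ref{sec.disc}). Probabilistic tools are gathered in App.~\ref{app.tools}, and proofs in App.~\ref{app.proofs}.

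\section{$V$-fold penalties for histograms}\label{sec.pen}

\subsection{Framework}

We observe $n\ge2$ independent copies $(X_i,Y_i)$ of $(X,Y)\sim P$ in $\X\times\mathbb R$, with empirical distribution $P_n$. Let $s(x)=\E[Y\mid X=x]$ and $\gamma(t;(x,y))=(t(x)-y)^2$. The excess loss of a predictor $t$ is $\loss{t}=\E(t(X)-s(X))^2$.

A set $\M$ of cardinality $M\ge2$ indexes finite measurable partitions $(I_\lambda)_{\lambda\in\Lambda_m}$ of $\X$. For each cell, define
\[
p_\lambda=\Prob(X\in I_\lambda),\qquad \beta_\lambda=\E[Y\mid X\in I_\lambda],\qquad v_\lambda=\operatorname{Var}(Y\mid X\in I_\lambda),
\]
with $\beta_\lambda=v_\lambda=0$ if $p_\lambda=0$. Let $N_\lambda$ be the number of $X_i$ in $I_\lambda$, and $\bh_\lambda$ the mean of the corresponding $Y_i$, with $\bh_\lambda=0$ if $N_\lambda=0$. Put $s_m=\sum_\lambda\beta_\lambda\1_{I_\lambda}$. The \emph{regressogram} is $\sh_m=\sum_\lambda\bh_\lambda\1_{I_\lambda}$. It is the unique least-squares estimator exactly when $m$ belongs to
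\[
\Mh=\{m\in\M:\ N_\lambda\ge1\text{ for all }\lambda\in\Lambda_m\}.
\]
There are thus two oracle losses. The one of \cite{Arl08} is $\inf_{m\in\Mh}\loss{\sh_m}$, since the other models are given an infinite loss there. The more demanding one is $\inf_{m\in\M}\loss{\sh_m}$. Statements about the first are void when $\Mh$ is empty.

The letter $L$ denotes a positive numerical constant, which may change at each occurrence. Both $P$ and $\M$ may depend on $n$.

\subsection{Definition of $V$-fold penalties}

Let $V\in\{2,\dots,n\}$. For each $m$, split $\{1,\dots,n\}$ into folds $B_1,\dots,B_V$, and let $N_{\lambda j}=\card\{i\in B_j:X_i\in I_\lambda\}$. Let $\F_m$ be the $\sigma$-field generated by $(\1_{X_i\in I_\lambda})_{i\le n,\lambda\in\Lambda_m}$ and possibly by a randomization independent of the data. We call the folds
\begin{itemize}
\item \emph{admissible} if they are $\F_m$-measurable;
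\item \emph{stratified} if they are admissible and $|N_{\lambda j}-N_\lambda/V|<1$ for all $\lambda,j$;
\item \emph{regular} if they do not depend on the data and $|\card(B_j)-n/V|<1$ for all $j$.
\end{itemize}
The subsampling weights of \cite{Arl08} define the measures $P_n^{(-j)}=\frac{V}{(V-1)n}\sum_{i\notin B_j}\delta_{(X_i,Y_i)}$. Let $\sh_m^{(-j)}=\sum_\lambda\bh_\lambda^{(-j)}\1_{I_\lambda}$ be the regressogram computed without $B_j$, where we set $\bh^{(-j)}_\lambda=\bh_\lambda$ if no training point falls in $I_\lambda$.

\begin{proc}[$V$-fold penalization \cite{Arl08}]\label{alg.vf}
Choose $\mh$ minimizing $\crit(m)=P_n\gamma(\sh_m)+\pen_{\mathrm{VF}}(m)$ over $\Mh$, where
\[
\pen_{\mathrm{VF}}(m)=\frac{V-1}{V}\sum_{j=1}^V\bigl(P_n-P_n^{(-j)}\bigr)\gamma\bigl(\sh_m^{(-j)}\bigr).
\]
\end{proc}

With stratified folds, this is the penalty of Thm.~2 in \cite{Arl08}. With regular folds, it is the penalty used in the simulations of that paper.

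\subsection{Expectations}

For $N\ge2$, let $\tc(N)=1+N/(N-1)$. The next proposition extends Prop.~2 of \cite{Arl08} to all admissible folds.

\begin{proposition}\label{pro.exp}
For admissible folds, $n\pen_{\mathrm{VF}}(m)=\sum_{\lambda\in\Lambda_m}q_\lambda$ with
\begin{equation}\label{eq.q}
q_\lambda=\sum_{j=1}^V\Bigl(\frac{V-1}{V}N_\lambda+N_\lambda-N_{\lambda j}\Bigr)\bigl(\bh^{(-j)}_\lambda-\bh_\lambda\bigr)^2,
\qquad \E[q_\lambda\mid\F_m]=\tau_\lambda v_\lambda .
\end{equation}
Here $q_\lambda=\tau_\lambda=0$ if the cell contains points of at most one fold. Otherwise,
\begin{equation}\label{eq.tau}
\tau_\lambda=1+\frac{V-1}{V}\sum_{j=1}^V\frac{N_{\lambda j}}{N_\lambda-N_{\lambda j}}
=2+\frac{V}{V-1}\sum_{j=1}^V\frac{(N_{\lambda j}/N_\lambda-1/V)^2}{1-N_{\lambda j}/N_\lambda}.
\end{equation}
For stratified folds and $N_\lambda\ge2$, $\tau_\lambda$ depends only on $(N_\lambda,V)$, and
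\begin{equation}\label{eq.strat}
\frac{1}{3(N_\lambda\vee V)}\le\tc(N_\lambda)-\tau_\lambda\le\frac{2}{N_\lambda\vee V}.
\end{equation}
\end{proposition}

\subsection{Calibrating the penalty cell by cell}

Given $\F_m$, estimating $\beta_\lambda$ adds on average $v_\lambda np_\lambda/N_\lambda$ to $n\loss{\sh_m}$, and removes $v_\lambda$ from $nP_n\gamma(\sh_m)$. If $\Pi$ has the Poisson distribution $\Poi(\mu)$, then
\begin{equation}\label{eq.poisson}
\E\Bigl[\frac{\mu}{\Pi}\1_{\Pi\ge1}\Bigr]=\E\Bigl[\frac{\Pi}{\Pi-1}\1_{\Pi\ge2}\Bigr].
\end{equation}
This suggests that the contribution of a cell should have mean $\tc(N_\lambda)v_\lambda$ rather than $\tau_\lambda v_\lambda$.

\begin{proc}[Calibrated $V$-fold penalization]\label{alg.cal}
For each cell with $N_\lambda\ge2$, let $\vh_\lambda=q_\lambda/\tau_\lambda$. If all its points are in one fold, let $\vh_\lambda$ be instead the unbiased sample variance of its $Y_i$. Put
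\[
\pen^\circ(m)=\frac1n\sum_{\lambda:\,N_\lambda\ge2}\tc(N_\lambda)\,\vh_\lambda .
\]
\begin{enumerate}
\item[(a)] Choose $\mh$ minimizing $\crit(m)=P_n\gamma(\sh_m)+\pen^\circ(m)$ over $\Mh$; or
\item[(b)] choose $\mh$ minimizing $\crit(m)=P_n\gamma(\sh_m)+\pen^\circ(m)+n^{-1}\sum_{\lambda:\,N_\lambda=1}\bh_\lambda^2$ over $\M$.
\end{enumerate}
\end{proc}

No additional fit is needed. For stratified folds, \eqref{eq.strat} shows that calibration only replaces the constant $V-1$ by a cell-dependent number in $[V-1,V]$. The last term in (b) is a Good--Turing estimate \cite{Goo53} of the loss incurred on empty cells. For regular folds and $V=n$, version (b) is leave-one-out cross-validation.

\section{Oracle inequalities and asymptotic optimality}\label{sec.oracle}

\subsection{The original penalty}

\begin{theorem}\label{thm.vf}
Assume that $|Y|\le A$ a.s. Let $V\in\{2,\dots,n\}$, and let $\mh$ be chosen by Algorithm~\ref{alg.vf} with stratified or regular folds. For every $\eps\in(0,1]$ and $x\ge0$, with $y=\ln M+x$, the following holds with probability at least $1-e^{-x}$:
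\begin{equation}\label{eq.vf}
\loss{\sh_{\mh}}\le\Bigl(1+\eps+\frac{L}{V+\ln(1/\eps)}\Bigr)\inf_{m\in\Mh}\loss{\sh_m}+\frac{LA^2y}{\eps n}.
\end{equation}
On the same event, every $m\in\Mh$ satisfies
\begin{equation}\label{eq.unif}
\bigl|\crit(m)-P_n\gamma(s)-\loss{\sh_m}\bigr|\le\Bigl(\eps+\frac{L}{V+\ln(1/\eps)+n\min_{\lambda\in\Lambda_m}p_\lambda}\Bigr)\loss{\sh_m}+\frac{LA^2y}{\eps n}.
\end{equation}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Let $A$ be fixed, and suppose that $n\inf_{\Mh}\loss{\sh_m}/\ln M\to\infty$ in probability. Then the ratio of $\loss{\sh_{\mh}}$ to the oracle loss tends to one in probability, for every sequence $V=V_n$. When the oracle loss is of order $n^{-\alpha}$, this allows $\exp(o(n^{1-\alpha}))$ models.
\item The proof gives \eqref{eq.vf} as well when $\Mh$ is replaced, in the algorithm and in the infimum, by any data-dependent subset. An example is the set of models with at least three points per cell, which is used in \cite{Arl08} and shown there to contain the oracle with large probability. When the competing models have $n\min_\lambda p_\lambda\ge n^{\delta}$ and losses above $n^{\delta-1}y$, \eqref{eq.unif} makes the relative error polynomially small, as in \cite{Arl08}.
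\item If $\M$ contains the one-cell partition, integrating in $x$ gives \eqref{eq.vf} in expectation, with $y=\ln M+1$.
\item Overpenalization is covered too. If the penalty is multiplied by $\eta\ge1$, then \eqref{eq.vf} holds with its right-hand side multiplied by $2\eta-1$.
\end{enumerate}

Two facts replace the assumptions of \cite{Arl08}. First, the fluctuations of each cell are controlled by that cell's own contribution to the risk, so that no lower bound on the noise or on the bias is needed. Second, the penalty has a substantial bias only on cells with few points, and a model with many such cells is very unlikely to belong to $\Mh$.

\subsection{The calibrated penalty}

\begin{theorem}\label{thm.cal}
Assume that $|Y|\le A$ a.s. Let $V\in\{2,\dots,n\}$ and let the folds be admissible. For every $\eps\in(0,1]$ and $x\ge0$, with $y=\ln M+x$, each of the following holds with probability at least $1-e^{-x}$. For Algorithm~\ref{alg.cal}(a),
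\begin{equation}\label{eq.cala}
\loss{\sh_{\mh}}\le(1+\eps)\inf_{m\in\Mh}\loss{\sh_m}+\frac{LA^2y}{\eps n}.
\end{equation}
For Algorithm~\ref{alg.cal}(b),
\begin{equation}\label{eq.calb}
\loss{\sh_{\mh}}\le(1+\eps)\inf_{m\in\M}\loss{\sh_m}+\frac{LA^2y}{\eps n}\ln\Bigl(e+\frac{\eps^2n}{y}\Bigr).
\end{equation}
\end{theorem}

The number of cells plays no role in \eqref{eq.calb}, which therefore extends to countable partitions, such as cubic grids on $\mathbb R^d$. Indeed, merge in each partition an infinite tail of cells of total probability at most $\delta$. With probability at least $1-Mn\delta$, this changes neither the regressograms nor the criteria, and $\delta$ is arbitrary.

\subsection{Unbounded responses}

Since the constants do not depend on $P$, truncation costs little.

\begin{corollary}\label{cor.unb}
Assume only that $\E Y^2<\infty$, and let $A>0$ be arbitrary. Then \eqref{eq.vf}, \eqref{eq.cala} and \eqref{eq.calb} each hold with probability at least $1-e^{-x}-n\Prob(|Y|>A)$, after adding $L\eps^{-1}\E(|Y|-A)_+^2$ to the right-hand side.
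\end{corollary}

The algorithms do not use $A$. For a sub-Gaussian $Y$, one can take $A^2$ of order $\ln n$. For a fixed $P$ with $\E|Y|^r<\infty$ and $r>2$, one can take $A=n^{1/r}$. Algorithm~\ref{alg.vf} is then asymptotically optimal whenever the oracle loss is much larger than $n^{2/r-1}\ln M$.

\section{Lower bounds}\label{sec.lower}

\subsection{Arbitrary selection rules}

A selection rule is any function $\mh$ of the data with values in $\M$, possibly randomized.

\begin{theorem}\label{thm.low}
There are numerical constants $c,x_0>0$ with the following property. Let $M\ge2$, $x\ge x_0$ and $\eps\in(0,c]$ be such that $y=\ln M+x\le c\eps^2n$. For each of the two inequalities below, there are a finite set $\X$ and $M$ partitions of $\X$ such that, for every selection rule, some $P$ with $|Y|\le1$ makes the inequality hold with probability larger than $e^{-x}$:
\begin{align}
\loss{\sh_{\mh}}&\ge(1+\eps)\inf_{m\in\Mh}\loss{\sh_m}+\frac{cy}{\eps n},\label{eq.lowa}\\
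\loss{\sh_{\mh}}&\ge(1+\eps)\inf_{m\in\M}\loss{\sh_m}+\frac{cy}{\eps n}\ln\Bigl(e+\frac{\eps^2n}{y}\Bigr).\label{eq.lowb}
\end{align}
\end{theorem}

\begin{enumerate}
\item The range of $\eps$ is the relevant one. All losses are at most $4A^2$, so that taking $\eps$ below $\sqrt{y/n}$ in Thm.~\ref{thm.cal} brings no gain beyond constants.
\item Inequality \eqref{eq.lowa} comes from a standard testing argument. The oracle loss in that example is of order $y/(\eps^2n)$. Hence no rule is asymptotically optimal on all problems whose oracle loss is of order $\ln(M)/n$, and the first comment on Thm.~\ref{thm.vf} gives the exact threshold.
\item The logarithm in \eqref{eq.lowb} is due to the design alone, as the example has no noise. It reflects the uncertainty about the mass of the empty cells.
\end{enumerate}

\subsection{The need for calibration}

\begin{proposition}\label{pro.sharp}
There is a numerical constant $c>0$ for which each of the following events has a probability tending to one as $n\to\infty$, for two suitable partitions and some $P$ with $|Y|\le1$.
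\begin{enumerate}
\item[(i)] For $2\le V\le n^{1/3}$ and stratified folds: $\Mh=\M$, the oracle loss is at least $c/\ln n$, and Algorithm~\ref{alg.vf} gives
\[
\loss{\sh_{\mh}}\ge\Bigl(1+\frac{c}{V+\ln n}\Bigr)\inf_{m\in\M}\loss{\sh_m}.
\]
\item[(ii)] For fixed $V$ and stratified or regular folds: the oracle loss over $\M$ is at most $\ln(n)/n$, while minimizing the criterion of Algorithm~\ref{alg.vf} over $\M$ gives $\loss{\sh_{\mh}}\ge1/(3V)$. This remains true if $\bh_\lambda^{(-j)}$ is set to $0$ on cells without training points.
\end{enumerate}
\end{proposition}

Taking $\eps=n^{-1/2}$ in \eqref{eq.vf}, part (i) shows that the term $L/(V+\ln(1/\eps))$ has the right order. By part (ii), the original penalty is not even consistent when it is applied to models with empty cells.

\section{Discussion}\label{sec.disc}

\subsection{The choice of $V$}

After calibration, every $V$ attains the optimal remainder up to a numerical factor, including $V=2$. We have not tried to optimize the constants. Our results therefore do not describe the finer effect of $V$ on the variance, which is studied in \cite{AL16} for density estimation.

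\subsection{Other resampling methods}

The proof of Thm.~\ref{thm.cal} uses only one property of $\vh_\lambda$. It is a non-negative quadratic form in the variables $Y_i-\beta_\lambda$ of the cell, with $\F_m$-measurable coefficients and trace one. The theorem thus applies to any resampling scheme which, after normalization, produces such a variance estimate in each cell.

\subsection{Beyond histograms}

For least squares on general linear models, no distribution-free theorem is possible. Let $\X=\{0,1,2\}$ and $Y\equiv1$. For $k=1,2$, let model $k$ be spanned by $1+H\1_{\{k\}}$. Under $P_k$, let $X=k$ with probability $n^{-2}$, and $X=0$ otherwise. With probability at least $1-1/n$, all the $X_i$ are zero and both estimators are uniquely defined. On this sample, any rule picks some $k$ with probability at least $1/2$. Under $P_k$ its loss is then $H^2/n^2$, with $H$ arbitrary, while the oracle loss is zero. Some condition linking the models to the design, as in \cite{NS17}, is therefore needed there.

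\appendix

\section{Probabilistic tools}\label{app.tools}

We use the inequalities of Hoeffding and Bernstein in their usual forms \cite[Chap.~2]{BLM13}.

\subsection{Moments of quadratic forms}

\begin{lemma}\label{le.quad}
Let $e_1,\dots,e_N$ be i.i.d.\ and centered, with variance $v$ and $|e_i|\le2$. Let $Q$ be a non-negative quadratic form in $(e_i)$ with trace $t$. Then $\E Q=tv$, and $\E Q^k\le k!\,(32t)^kv$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
By diagonalization, $Q/t$ is a convex combination of forms $(\sum_ic_ie_i)^2$ with $\sum_ic_i^2=1$. By Jensen's inequality, it is enough to treat one of them. Symmetrization and Khintchine's inequality give
\[
\E\Bigl(\sum_ic_ie_i\Bigr)^{2k}\le4^k\,2^kk!\ \E\Bigl(\sum_ic_i^2e_i^2\Bigr)^k\le8^kk!\,4^{k-1}v. \qedhere
\]
\end{proof}

\subsection{Comparison with Poisson counts}

The following form of Poissonization is classical.

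\begin{lemma}\label{le.dom}
Let $(N_\lambda)_{\lambda\in\Gamma}$ be the counts of $r\ge1$ i.i.d.\ points in disjoint cells of total probability $p\le0.9$. Their joint probability mass function is at most $L$ times that of independent $\Poi(rp_\lambda)$ variables.
\end{lemma}

\begin{proof}
At a configuration with total count $k$, the ratio of the two mass functions is
\[
\frac{\Prob(\Poi(r(1-p))=r-k)}{\Prob(\Poi(r)=r)}.
\]
By Stirling's formula, the numerator is at most $L/\sqrt r$ and the denominator is at least $1/(e\sqrt r)$.
\end{proof}

We combine it with a \emph{grouping argument}. Let $\alpha\ge1/2$. Finitely many weights, each at most $\alpha$ and with sum at most one, can be gathered into at most three classes of weight at most $\alpha$. Indeed, as long as four classes remain, one can merge the two lightest.

\subsection{A Bernstein inequality for sums over cells}

Fix a model, write $\F=\F_m$, and let $\Lambda=\{\lambda\in\Lambda_m:p_\lambda\le0.9\}$. Let $G_1,\dots,G_U$ be a deterministic partition of $\{1,\dots,n\}$. Let $\mathbf N_\lambda$ be the vector of the $U$ counts $\card\{i\in G_u:X_i\in I_\lambda\}$, and $\mathbf\Pi_\lambda$ a vector of independent Poisson variables with the same means.

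\begin{lemma}\label{le.bern}
Let $(Z_\lambda)_{\lambda\in\Lambda}$ be independent given $\F$. Assume that, for all $k\ge2$,
\[
\E[Z_\lambda\mid\F]\le h_\lambda(\mathbf N_\lambda),\qquad
\E[|Z_\lambda|^k\mid\F]\le g_{\lambda,k}(\mathbf N_\lambda),\qquad
\E g_{\lambda,k}(\mathbf\Pi_\lambda)\le k!\,H^{k-1}w_\lambda,
\]
for some functions $g_{\lambda,k}\ge0$ and $h_\lambda\ge-\sqrt{g_{\lambda,2}}$. Then, for $\eps\in(0,1]$ and $z\ge0$, with probability at least $1-3e^{-z}$,
\[
\sum_{\lambda\in\Lambda}Z_\lambda\le\sum_{\lambda\in\Lambda}\bigl(\E h_\lambda(\mathbf\Pi_\lambda)+\eps w_\lambda\bigr)+\frac{LH(z+U)}{\eps}.
\]
\end{lemma}

If $\E[Z_\lambda\mid\F]=h_\lambda(\mathbf N_\lambda)$ and $h_\lambda^2\le g_{\lambda,2}$, the lemma also applies to $-Z_\lambda$ and gives a two-sided bound.

\begin{proof}
Gather the cells into at most three classes $\Gamma$ of probability at most $0.9$. Let $t=\eps/(2H)$ and $\psi_\lambda=1+th_\lambda+\sum_{k\ge2}t^kg_{\lambda,k}/k!$, which is a positive function. Then
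\[
\E[e^{tZ_\lambda}\mid\F]\le\psi_\lambda(\mathbf N_\lambda)
\qquad\text{and}\qquad
\E\psi_\lambda(\mathbf\Pi_\lambda)\le1+t\E h_\lambda(\mathbf\Pi_\lambda)+2t^2Hw_\lambda .
\]
Apply Lemma~\ref{le.dom} to each of the $U$ independent subsamples. This gives
\[
\E\exp\Bigl(t\sum_{\Gamma}Z_\lambda\Bigr)\le L^U\prod_{\Gamma}\E\psi_\lambda(\mathbf\Pi_\lambda)\le L^U\exp\Bigl(t\sum_{\Gamma}\bigl(\E h_\lambda(\mathbf\Pi_\lambda)+\eps w_\lambda\bigr)\Bigr).
\]
Use Markov's inequality and add the bounds for the three classes.
\end{proof}

\section{Proofs}\label{app.proofs}

\subsection{Notation}

By homogeneity, we take $A=1$. We fix a model $m$, and drop the index $\lambda$ when only one cell is involved. For a cell, let $\mu=np$, $\Pi\sim\Poi(\mu)$ and $\eb=\bh-\beta$. Given $\F$, the variables $Y_i-\beta$ of the cell are i.i.d., centered, of variance $v\le1$ and bounded by $2$, and different cells are independent. Both $N\eb^2$ and $\vh$ are non-negative quadratic forms of trace one in these variables. Since $|\bh^{(-j)}-\bh|\le2N_j/N$, and $\tau\ge2$ whenever $\tau\ne0$,
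\begin{equation}\label{eq.crude}
q=\tau\vh\le8N\qquad\text{and}\qquad\tc\vh\le12N\qquad(N\ge2).
\end{equation}
Define
\begin{align*}
Z_0&=\mu\beta^2\1_{N=0}, & Z_1&=\mu\eb^2\1_{N\ge1}, & Z_2&=(\tc\vh-N\eb^2)\1_{N\ge2},\\
Z_3&=(\beta^2+2\beta\eb)\1_{N=1}, & Z_4&=\eb^2\1_{N=1}, & Z_5&=(\tc-\tau)\vh\1_{N\ge2},
\end{align*}
and let $\Sigma_r$ be the sum of $Z_r$ over $\Lambda_m$. Put $R=n\loss{s_m}$, $\widehat R=nP_n(\gamma(s_m)-\gamma(s))$ and $\crit'(m)=\crit(m)-P_n\gamma(s)$. By Pythagoras' theorem,
\begin{equation}\label{eq.dec}
n\loss{\sh_m}=R+\Sigma_0+\Sigma_1,\qquad
n\crit'(m)=\widehat R+\Sigma_2+
\begin{cases}
-\Sigma_4-\Sigma_5&\text{for Algorithm~\ref{alg.vf}},\\
-\Sigma_4&\text{for Algorithm~\ref{alg.cal}(a)},\\
\Sigma_3&\text{for Algorithm~\ref{alg.cal}(b)}.
\end{cases}
\end{equation}
Finally, recall that $\Lambda=\{\lambda\in\Lambda_m:p_\lambda\le0.9\}$, and let
\[
a_\lambda=v\,\E\Bigl[\frac{\Pi}{\Pi-1}\1_{\Pi\ge2}\Bigr],\qquad b_\lambda=\beta^2\mu e^{-\mu},\qquad a=\sum_{\Lambda}a_\lambda,\qquad b=\sum_{\Lambda}b_\lambda .
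\]
We have $v\Prob(\Pi\ge2)\le a_\lambda\le2v$. In particular,
\begin{equation}\label{eq.va}
v_\lambda\le2a_\lambda\qquad\text{if }\mu_\lambda\ge2 .
\end{equation}

\subsection{Proof of Thms.~\ref{thm.vf} and~\ref{thm.cal}}

We show that the loss and the criterion are close to the same deterministic number, using the concentration results of Sect.~\ref{sec.conc}. Let $z=y+L_0$. The numerical constant $L_0\ge1$ is chosen so that the exceptional events below, of probability at most $Le^{-z}$ for each model, have total probability at most $e^{-x}$. Since $y\ge\ln2$, we have $y\le z\le Ly$. By \eqref{eq.crude}, all losses and criteria are bounded by $L$, so there is nothing to prove if $z>n/50$. Assume that $z\le n/50$ and, for the moment, that $\eps\le e^{-2}$.

\paragraph{Algorithm~\ref{alg.cal}(b).}
Put $\mathcal R=R+a+b$, $\omega=0$ and $\Delta=L(y/\eps)\ln(e+\eps^2n/y)$. By \eqref{eq.dec} and Prop.~\ref{pro.conc}, with probability at least $1-Le^{-z}$,
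\begin{equation}\label{eq.two}
|n\loss{\sh_m}-\mathcal R|\le\eps\mathcal R+\Delta,\qquad
|n\crit'(m)-\mathcal R|\le L(\eps+\omega)\mathcal R+\Delta .
\end{equation}

\paragraph{Models with many small cells.}
Suppose that $\sum_\Lambda e^{-\mu_\lambda}>3z$. By the grouping argument, some set $\Gamma$ of cells has probability at most $0.9$ and satisfies $\sum_\Gamma e^{-\mu_\lambda}>z$. By Lemma~\ref{le.dom},
\[
\Prob(m\in\Mh)\le L\prod_\Gamma(1-e^{-\mu_\lambda})\le Le^{-z}.
\]
For the two algorithms that select in $\Mh$, we count $\{m\in\Mh\}$ among the exceptional events of such a model.

\paragraph{Algorithms~\ref{alg.vf} and~\ref{alg.cal}(a).}
We may now assume that $\sum_\Lambda e^{-\mu_\lambda}\le3z$. Let $T=\ln(1/\eps)\ge2$. At most $3z/\eps$ cells of $\Lambda$ have $\mu\le T$, and \eqref{eq.va} applies to the others. Hence
\[
\sum_\Lambda v_\lambda\le\frac{3z}{\eps}+2a,\qquad
\sum_\Lambda\frac{v_\lambda}{V+\mu_\lambda}\le\frac{3z}{\eps}+\frac{4a}{V+T+\min_{\Lambda_m}\mu_\lambda}.
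\]
For $\mu>2T$, we have $\mu e^{-\mu}\le e^{-\mu/2}\le\eps$. Splitting the cells at $2T$ gives
\[
\sum_\Lambda v_\lambda\mu_\lambda e^{-\mu_\lambda}\le6Tz+2\eps a\le\frac{6z}{\eps}+2\eps a .
\]
Insert these bounds in Props.~\ref{pro.conc} and~\ref{pro.bias}, and note that $\Sigma_0=0$ when $m\in\Mh$. With probability at least $1-Le^{-z}$, either $m\notin\Mh$, or \eqref{eq.two} holds with $\mathcal R=R+a$ and $\Delta=Ly/\eps$. Here $\omega=0$ for Algorithm~\ref{alg.cal}(a), and $\omega=(V+T+\min_{\Lambda_m}\mu_\lambda)^{-1}$ for Algorithm~\ref{alg.vf}.

\paragraph{Conclusion.}
The first inequality in \eqref{eq.two} gives $\mathcal R\le2(n\loss{\sh_m}+\Delta)$. So, with probability at least $1-e^{-x}$, every model that can be selected satisfies
\[
|\crit'(m)-\loss{\sh_m}|\le L(\eps+\omega)\loss{\sh_m}+L\Delta/n .
\]
Given any $\eps\in(0,1]$, apply this with $\eps/L_1$ in place of $\eps$. If the numerical constant $L_1$ is large enough, the factor in front of the loss is at most $\eps/4+L\omega$, and also at most $1/2$. This proves \eqref{eq.unif}. Let $\zeta\le1/2$ be the largest of these factors over the models. For every competing $m$, the inequality $\crit'(\mh)\le\crit'(m)$ gives
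\[
(1-\zeta)\loss{\sh_{\mh}}\le(1+\zeta)\loss{\sh_m}+L\Delta/n .
\]
As $(1+\zeta)/(1-\zeta)\le1+4\zeta$, we obtain \eqref{eq.vf}, \eqref{eq.cala} and \eqref{eq.calb}. \qed

\medskip

To justify the comment on overpenalization, write $n\pen_{\mathrm{VF}}(m)=\Sigma_2-\Sigma_5+\sum_\lambda N\eb^2\1_{N\ge2}$. The argument given for $\Sigma_2$ in Prop.~\ref{pro.conc} bounds the last sum by $(1+\eps)a+Lz/\eps$. Hence $0\le\pen_{\mathrm{VF}}(m)\le2(1+L(\eps+\omega))\loss{\sh_m}+L\Delta/n$ for $m\in\Mh$. The last step above then applies to $\crit'+(\eta-1)\pen_{\mathrm{VF}}$.

\subsection{Proof of Cor.~\ref{cor.unb}}

Let $Y^A=(-A)\vee(Y\wedge A)$ and $s^A=\E[Y^A\mid X]$. Outside an event of probability $n\Prob(|Y|>A)$, the samples $(X_i,Y_i)$ and $(X_i,Y_i^A)$ coincide. By Jensen's inequality, $\|s-s^A\|^2\le r:=\E(|Y|-A)_+^2$, where the norm is that of $L^2$ for the law of $X$. Apply the theorems to $(X,Y^A)$ with $\eps'=\eps/7$. Then use
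\[
\|t-s\|^2\le(1+\eps')\|t-s^A\|^2+2r/\eps'
\]
on the left-hand side, and the same inequality with $s$ and $s^A$ exchanged on the right-hand side. Since $(1+\eps')^3\le1+\eps$, the result follows. \qed

\subsection{Proof of Thm.~\ref{thm.low}}

We take $c$ small enough and $x_0$ large enough. For probability measures $Q,Q'$ and an event $E$, the data processing inequality for the Kullback--Leibler divergence implies
\begin{equation}\label{eq.kl}
Q(E)\ln\frac1{Q'(E)}\le\KL(Q,Q')+\ln2 .
\end{equation}

\subsubsection*{Proof of \eqref{eq.lowa}}

Let $\delta=8\eps\le1/2$ and $\pi=y/(64n\delta^2)\le1/4$. Let $Y,\xi_1,\dots,\xi_M$ be independent signs, with $Y$ uniform and $\Prob(\xi_m=-1)=\pi_m$. Put $X=(Y,Y\xi_1,\dots,Y\xi_M)$, so that $s(X)=Y$. Model $m$ has the two cells defined by the coordinate $Y\xi_m$, and $\loss{s_m}=4\pi_m(1-\pi_m)$.

Let $Q_0$ be the law of the sample when all the $\pi_m$ equal $\pi$. Let $Q_k$ be its law when $\pi_k$ alone is changed to $(1-\delta)\pi$. Bounding Kullback--Leibler divergences by chi-square divergences, both $\KL(Q_0,Q_k)$ and $\KL(Q_k,Q_0)$ are at most $4n\delta^2\pi=y/16$.

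Choose $k$ with $Q_0(\mh=k)\le1/M$. If $\ln M\le x$, apply \eqref{eq.kl} to $(Q_0,Q_k)$ and $E=\{\mh\ne k\}$. This gives $Q_k(\mh\ne k)\ge e^{-x/4}/4$. If $\ln M>x$, apply it to $(Q_k,Q_0)$ and $E=\{\mh=k\}$. This gives $Q_k(\mh=k)\le1/2$, so the same lower bound holds.

We now work under $Q_k$. For $m\ne k$, we have $\loss{\sh_m}\ge\loss{s_m}\ge\loss{s_k}+2\delta\pi$. Moreover $\pi\le\loss{s_k}\le4\pi$. By Hoeffding's inequality, with probability at least $1-6e^{-y}$, both cells of model $k$ contain at least $n/4$ points and $\loss{\sh_k}\le\loss{s_k}+8y/n$. Hence, with probability at least $e^{-x/4}/4-6e^{-x}>e^{-x}$, we have $k\in\Mh$ and
\[
\loss{\sh_{\mh}}-(1+\eps)\loss{\sh_k}\ge12\eps\pi-\frac{16y}{n}\ge\eps\pi=\frac{y}{4096\,\eps n}.
\]

\subsubsection*{Proof of \eqref{eq.lowb}}

Let $Y\equiv1$ and $\X=\{1,\dots,2n\}^M$. Model $m$ partitions $\X$ according to the $m$-th coordinate. The coordinates of $X$ are independent, and the $m$-th one is uniform on a set $S_m$ of cardinality $K_m$. If $U_m$ denotes the number of elements of $S_m$ missing from the sample, then $\loss{\sh_m}=U_m/K_m$.

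We draw the sets $S_m$ independently at random. It is enough to bound the probability of \eqref{eq.lowb} on average over this draw. Put $\theta=y/(1600\eps^2)$, so that $n/\theta\ge1600/c$. Let $K_m$ have the law
\[
\nu(k)\propto k^n\theta^k/k!,\qquad1\le k\le2n,
\]
and let $S_m$ be uniform given $K_m$. This prior is a weighted version of the one in Stam's urn model for random set partitions \cite{Sta83}. Its point is that the data say almost nothing about $U_m$.

\paragraph{The posterior.}
Given $K_m=k$, a specified sequence of $m$-th coordinates with $d\le k$ distinct values has probability $k^{-n}\frac{k!\,(2n-d)!}{(k-d)!\,(2n)!}$. The posterior law of $K_m$ is thus proportional to $\theta^k/(k-d)!$. So, given the data, the $U_m$ are independent, and $U_m$ follows $\Poi(\theta)$ conditioned to be at most $2n-d$. Since $2n-d\ge2\theta$, the conditioning event has probability at least $1/2$. By Chebyshev's inequality,
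\[
\Prob\bigl(U_m\ge(1-\eps)\theta\mid\text{data}\bigr)\ge1-2/(\eps^2\theta)\ge1/2 .
\]
Next let $E=[0,(1-10\eps)\theta]$, $Q=\Poi((1-20\eps)\theta)$ and $Q'=\Poi(\theta)$. Then $Q(E)\ge1/2$ by Chebyshev's inequality, and $\KL(Q,Q')\le400\eps^2\theta=y/4$. Conditioning only increases the probability of $E$, so \eqref{eq.kl} gives $\Prob(U_m\in E\mid\text{data})\ge e^{-y/2}/4$. Note that $(M-1)e^{-y/2}/4\ge e^{-x/2}/8$. By conditional independence,
\begin{equation}\label{eq.U}
\Prob\Bigl(U_{\mh}\ge(1-\eps)\theta\ \text{ and }\ \min_{m\ne\mh}U_m\le(1-10\eps)\theta\Bigr)\ge\frac{e^{-x/2}}{32}.
\end{equation}

\paragraph{Concentration of the prior.}
We have $\nu(k+1)/\nu(k)=e^{\psi(k)}$, where
\[
\psi(t)=n\ln(1+1/t)-\ln((t+1)/\theta).
\]
This function is decreasing, positive at $\theta$ and negative at $2n/\ln(n/\theta)$. Its root $K_0$ thus satisfies $\theta<K_0<2n/\ln(n/\theta)\le n$. On $(0,2K_0]$, we have $|\psi'|\ge n/(6K_0^2)$.

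Let $h=\lfloor\eps K_0/2\rfloor$. Since $\eps\theta\ge2$, we have $h\ge\eps K_0/4$. For $k\ge K_0+2h$,
\[
\nu(k)\le e^{h\psi(K_0+h)}\nu(k-h)\le e^{-\eps^2n/96}\nu(k-h).
\]
In the same way, $\nu(k)\le e^{-\eps^2n/96}\nu(k+h)$ for $k\le K_0-2h$. Summing over $k$ and over $m$,
\begin{equation}\label{eq.K}
\Prob\bigl(\max_m|K_m-K_0|>\eps K_0\bigr)\le2Me^{-\eps^2n/96}\le2e^{-x}.
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq.U} and \eqref{eq.K}, with probability larger than $e^{-x}$,
\[
\loss{\sh_{\mh}}-(1+\eps)\inf_{m\in\M}\loss{\sh_m}
\ge\frac{\theta}{K_0}\Bigl[\frac{1-\eps}{1+\eps}-\frac{(1+\eps)(1-10\eps)}{1-\eps}\Bigr]
\ge\frac{6\eps\theta}{K_0}\ge\frac{3\eps\theta}{n}\ln\frac n\theta .
\]
Substituting the value of $\theta$ gives \eqref{eq.lowb}. \qed

\subsection{Proof of Prop.~\ref{pro.sharp}}

In both parts, $X$ is uniform on $[0,1]$, model 1 consists of $K$ intervals of equal length, and model 2 has a single cell.

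\paragraph{Part (i).}
Take $K$ even with $\mu=n/K\in[2\ln n,3\ln n]$. Let $Y=\theta\operatorname{sign}(X-1/2)+\xi$, where $\xi$ is uniform on $\{-1/2,1/2\}$ and independent of $X$. For model 1, we have $R=0$, $v=1/4$ and $K/8\le a\le K/2$. This model has an empty cell with probability at most $Ke^{-\mu}\le1/n$.

Let $d$ be as in Prop.~\ref{pro.bias}, for model 1. By \eqref{eq.strat}, and since $\Prob(2\le\Pi\le2\mu)\to1$, for large $n$ we have
\[
\frac{K}{L(V+\ln n)}\le d\le a .
\]
Neither $a$ nor $d$ depends on $\theta$, so we may set $n\theta^2=a-d/2$. Then $|Y|\le1$ for large $n$.

Apply Props.~\ref{pro.conc} and~\ref{pro.bias} to both models, with $z=\ln n$ and $\eps=n^{-1/2}$. The error terms for $\widehat R,\Sigma_1,\Sigma_2,\Sigma_4,\Sigma_5$ are $O(\sqrt n\ln n)=o(d)$. By \eqref{eq.dec}, with probability tending to one and up to $o(d)$,
\[
n\loss{\sh_1}=a,\qquad n\crit'(1)=a-d,\qquad n\loss{\sh_2}=n\crit'(2)=a-d/2 .
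\]
So model 1 is selected, the oracle loss is at least $a/(3n)$, and the ratio of the two losses is at least $1+d/(3a)$.

\paragraph{Part (ii).}
Take $K=n^3$. Let $Y$ be a sign independent of $X$, with mean $\theta=(2V)^{-1/2}$. With probability at least $1-1/n$, no cell of model 1 contains two points. Its empirical risk is then $0$. Its penalty is $0$ or $1-1/V$, according to the convention on $\bh^{(-j)}_\lambda$. Its loss is at least $\theta^2(1-n^{-2})\ge1/(3V)$.

For model 2, the loss and the penalty are $O(1/n)$ in probability. Its criterion thus converges in probability to $1-\theta^2>1-1/V$, and model 1 is selected. \qed

\subsection{Expectations: proof of Prop.~\ref{pro.exp}}

Since $\sum_j(P_n-P_n^{(-j)})=0$, we may replace $\gamma(\sh_m^{(-j)})$ by $\gamma(\sh_m^{(-j)})-\gamma(\sh_m)$ in the penalty. Put $d_j=\bh^{(-j)}-\bh$. This difference of contrasts sums to $Nd_j^2$ over the points of a cell, and to $-(N-N_j)d_j^2$ over those outside $B_j$. This gives the formula for $q$.

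If the cell meets at most one fold, all the $d_j$ vanish. Otherwise $\E[d_j^2\mid\F]=vN_j/(N(N-N_j))$, which gives the first expression in \eqref{eq.tau}. For the second one, sum the identity
\[
\frac{f}{1-f}=\frac{f_0}{1-f_0}+\frac{f-f_0}{(1-f_0)^2}+\frac{(f-f_0)^2}{(1-f_0)^2(1-f)}
\]
over $f=N_j/N$, with $f_0=1/V$.

Now let the folds be stratified. The counts $N_j$ are then determined by $(N,V)$, up to their order. If $2\le N\le V$, they all equal $0$ or $1$, and $\tc-\tau=N/(V(N-1))\in[1/V,2/V]$. If $N>V$, we use $\sum_j(N_j-N/V)^2\le V/4$ and $N-N_j\ge(V-1)(N-1)/V$ in \eqref{eq.tau}. This gives
\[
0\le\tau-2\le\frac{V^3}{4(V-1)^2(V+1)}\cdot\frac1{N-1}\le\frac{2}{3(N-1)}.
\]
Since $\tc-2=1/(N-1)$, \eqref{eq.strat} follows. \qed

\subsection{Concentration results}\label{sec.conc}

In this section, $\eps\in(0,1]$ and $1\le z\le n/50$.

\begin{proposition}\label{pro.conc}
For admissible folds, with probability at least $1-Le^{-z}$,
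\begin{align*}
|\widehat R-R|&\le\eps R+Lz/\eps,\\
|\Sigma_1-a|\vee|\Sigma_2-a|&\le\eps a+Lz/\eps,\\
|\Sigma_0-b|\vee|\Sigma_3-b|&\le\eps b+L(z/\eps)\ln(e+\eps^2n/z),\\
0\le\Sigma_4&\le2\textstyle\sum_\Lambda v_\lambda\mu_\lambda e^{-\mu_\lambda}+Lz .
\end{align*}
\end{proposition}

\begin{proof}
The variable $\gamma(s_m)-\gamma(s)$ is bounded by $4$ in absolute value, and its second moment is at most $16\loss{s_m}$. The first line is therefore Bernstein's inequality.

\emph{The large cell.} At most one cell has $p>0.9$. By Hoeffding's inequality, it has $N\ge0.8n$ with probability at least $1-e^{-n/50}\ge1-e^{-z}$. By Lemma~\ref{le.quad}, $\E[e^{Q/64}\mid\F]\le2$ for $Q=N\eb^2$ and for $Q=\vh$. So, with probability at least $1-5e^{-z}$,
\begin{equation}\label{eq.large}
N\ge0.8n,\qquad N\eb^2\le64z,\qquad\vh\le64z .
\end{equation}
This cell then contributes at most $Lz$ in absolute value to each of $\Sigma_0,\dots,\Sigma_4$.

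For the cells of $\Lambda$, we use Lemma~\ref{le.bern} with $U=1$. In each case below, $h$ is the exact conditional mean and $h^2\le g_2$. A bound $\E g_k(\Pi)\le k!L^kw$ for all $k\ge2$ allows us to take for $H$ a numerical constant.

\emph{The term $Z_1$.} Here $h(N)=(v\mu/N)\1_{N\ge1}$, and $\E h(\Pi)=a_\lambda$ by \eqref{eq.poisson}. We use Lemma~\ref{le.quad} when $N\ge\mu/2$, and $Z_1\le4\mu$ otherwise. So we can take
\[
g_k(N)=k!\,64^kh(N)\1_{N\ge\mu/2}+(4\mu)^kv\1_{1\le N<\mu/2}.
\]
The second term vanishes unless $\mu>2$. In that case, $\Prob(\Pi<\mu/2)\le e^{-\mu/8}$ and $(4\mu)^ke^{-\mu/8}\le k!\,32^k$. By \eqref{eq.va}, $\E g_k(\Pi)\le k!L^ka_\lambda$.

\emph{The term $Z_2$.} Here $h(N)=vN(N-1)^{-1}\1_{N\ge2}$, so $\E h(\Pi)=a_\lambda$. Since $\tc\le3$, Lemma~\ref{le.quad} allows $g_k(N)=2\,k!\,96^kv\1_{N\ge2}$. Again $\E g_k(\Pi)\le k!L^ka_\lambda$.

\emph{The terms $Z_3$ and $Z_4$.} For $Z_3$, take $h=\beta^2\1_{N=1}$, $g_k=5^kh$ and $w=b_\lambda$. For $Z_4$, take $h=v\1_{N=1}$, $g_k=4^kh$ and $w=v\mu e^{-\mu}$, and use the lemma with $\eps=1$.

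\emph{The term $Z_0$.} Take $h=Z_0$ and $g_k=Z_0^k$, so that $\E h(\Pi)=b_\lambda$. Let $H=2\ln(e+\eps^2n/z)\ge2$. If $\mu\le H$, then $\E g_k(\Pi)\le H^{k-1}b_\lambda$. If $\mu>H$, then
\[
\E g_k(\Pi)\le\mu^ke^{-\mu}\le k!\,2^{k-1}\mu e^{-H/2}.
\]
So we can take $w_\lambda=b_\lambda+\mu_\lambda e^{-H/2}$. Since $\sum_\lambda\mu_\lambda\le n$, we get $\eps\sum_\Lambda w_\lambda\le\eps b+z/\eps$.
\end{proof}

It remains to control the difference between the two penalties.

\begin{proposition}\label{pro.bias}
For stratified or regular folds, with probability at least $1-Le^{-z}$,
\begin{equation}\label{eq.S5}
|\Sigma_5|\le L\sum_\Lambda v_\lambda\Bigl(\frac1{V+\mu_\lambda}+\eps\Bigr)+\frac{Lz}{\eps}.
\end{equation}
For stratified folds, we also have $|\Sigma_5-d|\le\eps d+Lz/\eps$ on this event, where
\[
d=\sum_\Lambda v_\lambda\E\bigl[(\tc-\tau)(\Pi_\lambda)\1_{\Pi_\lambda\ge2}\bigr].
\]
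\end{proposition}

\begin{proof}
Consider first a cell with $p>0.9$, on the event \eqref{eq.large}. For regular folds, $N_j\le2n/3\le5N/6$, so $\tau\le7$. For stratified folds, $\tau\le3$. In both cases $|Z_5|\le Lz$, and only the cells of $\Lambda$ remain.

\emph{Stratified folds.} Let $h(N)=v(\tc-\tau)\1_{N\ge2}$. By \eqref{eq.strat}, $0\le\tc-\tau\le1$, so Lemma~\ref{le.quad} allows $g_k=k!\,32^kh$. Lemma~\ref{le.bern} gives the bound on $|\Sigma_5-d|$. By \eqref{eq.strat} and $\E[(\Pi+1)^{-1}]\le1/\mu$,
\[
\E h(\Pi)\le v\min(2/V,4/\mu)\le6v/(V+\mu).
\]
This yields \eqref{eq.S5}.

\emph{Regular folds: merging the folds.} We may assume that the folds are deterministic. Using them as the groups of Lemma~\ref{le.bern} would cost a term of order $V$, so we merge them when $V$ is large. If $V\le6/\eps$, let $U=V$ and $G_u=B_u$. Otherwise, let $U=\lceil6/\eps\rceil$, and let each $G_u$ be a union of at most $\lceil V/U\rceil$ folds. Put $\pi_u=\card(G_u)/n$ and $\pi=\max_u\pi_u$. We have $|\pi_u-1/V|<1/n$ in the first case, and $\pi\le4/U$ in the second. Hence, in both cases,
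\begin{equation}\label{eq.pi}
\pi\le\min\Bigl(\frac23,\frac2V+\eps\Bigr),\qquad\sum_u\pi_u^2\le\frac1V+\frac1n+\eps .
\end{equation}

Fix a cell, and let $\rho=(V+\mu)^{-1}+\eps$. We will find, for every $k\ge1$, a function $g_k\ge0$ of its count vector $\mathbf N=(N^{(u)})_{u\le U}$ such that
\begin{equation}\label{eq.goal}
\E[|Z_5|^k\mid\F]\le g_k(\mathbf N)\qquad\text{and}\qquad\E g_k(\mathbf\Pi)\le k!L^kv\rho .
\end{equation}
Then Lemma~\ref{le.bern}, applied to $|Z_5|$ with $h=g_1$ and with $1$ in place of $\eps$, proves \eqref{eq.S5}. Only vectors with total $N\ge2$ matter. Call such a vector \emph{balanced} if $\max_uN^{(u)}\le0.9N$. Given its total $\Pi$, the vector $\mathbf\Pi$ is multinomial with probabilities $(\pi_u)$.

\emph{Balanced vectors.} Here $N_j\le0.9N$ for all $j$, so $2\le\tau\le11$. Let
\[
\kappa=\sum_u\frac{N^{(u)}(N^{(u)}-1)}{N(N-1)}\ge\sum_j\frac{N_j(N_j-1)}{N(N-1)} .
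\]
The first expression in \eqref{eq.tau} can be rewritten as
\[
\tau-\tc=\frac{V-1}{V}\sum_j\frac{N_j(N_j-1)}{(N-N_j)(N-1)}-\frac{N}{V(N-1)},
\]
so $|\tau-\tc|\le\delta_1:=10\kappa+2/V$. The second expression and $\sum_j(N_j/N)^2\le\kappa+1/N$ give $|\tau-\tc|\le\delta_2:=22/N+20(\kappa-1/V)$. Note that $\delta_2\ge0$ for every count vector, because $\kappa+1/N\ge1/U\ge1/V$.

Let $\delta=\delta_1$ if $\mu\le V$, and $\delta=\delta_2$ otherwise. In the Poisson model, $\E[\kappa\mid\Pi]=\sum_u\pi_u^2$. By \eqref{eq.pi} and $V\vee\mu\le n$, we get $\E[\delta\1_{\Pi\ge2}]\le L\rho$. By Lemma~\ref{le.quad}, we can take $g_k=k!\,352^kv\delta$ on balanced vectors. This part of $g_k$ satisfies \eqref{eq.goal}.

\emph{Unbalanced vectors.} By \eqref{eq.crude}, $|Z_5|\le12N$. Moreover $\tau\le N+1$, so $\E[|Z_5|\mid\F]\le12Nv$. We can thus take $g_k=(12N)^kv$ on unbalanced vectors. We claim that
\[
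\Prob(\mathbf\Pi\text{ is unbalanced}\mid\Pi=N)\le L\pi e^{-N/10}\qquad(N\ge2).
\]
If $\pi\ge1/100$, gather the groups into at most three classes of weight at most $2/3$. Hoeffding's inequality then bounds the probability by $3e^{-N/10}$. If $\pi<1/100$, let $r=\lceil0.9N\rceil\ge2$. The probability is then at most $\binom Nr\sum_u\pi_u^r\le\pi\,2^N100^{2-0.9N}$. This proves the claim.

Finally, $(12N)^ke^{-N/20}\le k!\,240^k$ and $\E e^{-\Pi/20}\le e^{-\mu/25}$. This part of $\E g_k(\mathbf\Pi)$ is therefore at most $k!L^kv\pi e^{-\mu/25}$. By \eqref{eq.pi}, $\pi e^{-\mu/25}\le L\rho$, which completes the proof of \eqref{eq.goal}.
\end{proof}

\end{document}
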